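\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Higher cohomology of Weil groups]{On the higher measurable\\
cohomology groups of Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
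Rajan proved that the second measurable cohomology group of the Weil group of
a local or global field, with values in a complex torus, is zero. We determine
the cohomology in every degree $n\geq 2$, for every number field and every
torus. It vanishes for all fields and tori exactly when $n\equiv 2 \pmod 4$.
When the ramification is restricted to an arbitrary non-empty set of places,
we show that the cohomology in degree $2m$ is killed by $2m$, and by $m$ if
$m$ is odd, and we give a necessary and sufficient condition for it to vanish
for all tori.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a local or global field, with absolute Galois group $G_K$ and Weil
group $W_K$. Tate showed that $H^2(G_K,\C^*)$ is trivial (see \cite{Se1}), so
that projective representations of $G_K$ can be lifted to linear ones. Over
number fields this may fail when $\C^*$ is replaced by a complex torus $T$ on
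which $G_K$ acts algebraically through a finite quotient. Rajan \cite{Ra}
proved that it is restored on passing to the Weil group:
\begin{equation}\label{rajan}
H^2(W_K,T(\C))=0.
\end{equation}
Here and below $T(\C)$ has its Euclidean topology, and cohomology is that of
Moore, defined by measurable cochains.

It is natural to ask what becomes of (\ref{rajan}) in higher degrees. For
non-archimedean local fields and for function fields, the groups
$H^n(W_K,T(\C))$ are zero for all $n\geq 2$ \cite[Section 4]{Ra}. Rajan
records that he had expected the same in general, and that Lichtenbaum found a
counterexample with $K=\C$. Flach \cite{Fl} then treated the trivial action of
a totally imaginary number field: $H^n(W_K,\C^*)=H^{n+1}(W_K,\Z)$ is zero for
even $n\geq 2$, and has infinite rank for odd $n\geq 3$. Fan \cite{Fa} made a
similar computation for the Langlands group, again for totally imaginary
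fields.

Our first result settles the question for all number fields and all tori.
Write $M^{(\N)}$ for the direct sum of a countable infinity of copies of $M$.
For a number field $K$ let
\[ R^n=\bigoplus_{v\ \mathrm{real}}H^n(G_v,T(\C))\qquad (n\geq 1),\]
where $G_v\simeq \Z/2\Z$ is a decomposition group at $v$. This is a finite
group killed by $2$, and it depends only on the parity of $n$.

\begin{theorem}\label{table}
For every local or global field $K$ and every $T$,
\[ H^n(W_K,T(\C))=0\qquad\text{whenever } n\equiv 2\pmod 4.\]
If $K$ is a number field, $T\neq 1$ and $n\geq 2$, then as abstract groups
\[
H^n(W_K,T(\C))\simeq
\begin{cases}
(R^n)^{(\N)} & n\equiv 0\pmod 4,\\
(\Q\oplus\Z\oplus R^n)^{(\N)} & n\equiv 1\pmod 4,\\
0 & n\equiv 2\pmod 4,\\
(\Q\oplus\Z)^{(\N)} & n\equiv 3\pmod 4.
\end{cases}
\]
\end{theorem}

For even $n$ we have $H^n(G_v,T(\C))\simeq\pi_0(T(\C)^{G_v})$. So the
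cohomology vanishes in all positive even degrees precisely when every complex
conjugation has a connected group of fixed points in $T(\C)$. In particular
$H^{\mathrm{odd}}(W_K,\Z)=0$ for every number field. On the other hand, if
$G_\Q$ acts on $\C^*$ through the character of an imaginary quadratic field,
then $H^{4k}(W_\Q,\C^*)$ is infinite for all $k\geq 1$.

Theorem \ref{table} comes from a result which allows any restriction on the
ramification. Let $K$ be a number field and $S$ a non-empty set of places of
$K$, finite or not. Let $G_{K,S}$ and $W_{K,S}$ be the largest quotients of
$G_K$ and $W_K$ unramified outside $S$. The identity component of $W_{K,S}$ is
the product of $\R$ and a compact abelian group. Let $A$ be the character group
of this compact group, a discrete $G_{K,S}$-module, and put $A_m=\Sym^mA$. For
an abelian group $M$, let $M\{m\}$ be the subgroup of elements killed by a
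power of $m$. Finally put
\[ e(m)=m\quad (m\text{ odd}),\qquad e(m)=2m\quad (m \text{ even}).\]
Our main theorem is the following.

\begin{theorem}\label{main}
Let $G=G_{K,S}$ act on a torus $T$ with cocharacter group $X$, and let
$m\geq 1$. Then
\[ e(m)\cdot H^{2m}(W_{K,S},T(\C))=0.\]
Moreover $H^{2m}(W_{K,S},T(\C))\simeq H^1(G,A_m\otimes X)\{m\}$, and there is
an exact sequence
\begin{multline*}
0\to H^2(G,A_m\otimes X)\{m\}\to H^{2m+1}(W_{K,S},T(\C))\\
\to (A_{m+1}\otimes X)^G\to H^3(G,A_m\otimes X)\{m\}\to 0.
\end{multline*}
\end{theorem}

Rajan's theorem for number fields is the case in which $m=1$ and $S$ consists
of all places. The exponent $e(m)$ is attained for $m=2,3,5,7$ (Remarks
\ref{cyclic} and \ref{quaternion}); in particular the factor $2$ cannot be
dropped. We do not know whether it is attained for every $m$. We can, however,
say exactly when the analogue of (\ref{rajan}) holds in degree $2m$. For a
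prime $p$ dividing $m$, expand $m=\sum a_ip^i$ with $0\leq a_i<p$, and put
\[ c_p(m)=2m+\sum_{a_i\neq 0}(2a_i-1).\]

\begin{theorem}\label{criterion}
Let $K$ and $S$ be as above, and let $m\geq 1$.
\begin{enumerate}
\item The group $H^{2m}(W_{K,S},T(\C))$ vanishes for all tori $T$ with an
action of $G_{K,S}$ if and only if $\cd_pG_{K,S}\leq c_p(m)$ for every prime
$p$ dividing $m$.
\item Suppose that $S$ contains the archimedean places and the places dividing
$m$. Then $H^{2m}(W_{K,S},T(\C))$ is zero if $m$ is odd, and is isomorphic to
$(R^{2m})^{(\N)}$ if $m$ is even.
\end{enumerate}
\end{theorem}

The higher cohomology of $W_K$ is the reason why Lichtenbaum's
Weil-\'etale cohomology \cite{Li} has to be truncated. Clausen \cite{Cl} has
recently removed it by refining $W_{K,S}$ to a `Weil-Moore anima', which has
higher homotopy groups and is of cohomological dimension $2$. The vanishing of
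$H^2(W_{K,S},T(\C))$ follows from his results, and we do not claim it as new,
although we include a short direct proof. Our concern is with the higher
cohomology of the Weil group itself.

The symmetric powers $A_m$ enter through the spectral sequence of the identity
component, as they do in Flach's work. For general $S$ there is no usable
description of $A$. Instead we use the vanishing in degree two to approximate
the Weil group by compact Lie groups for which $A$ is a third cosyzygy of $\Z$.
For such a group the differential $d_3$ has a contracting homotopy, given by a
Tate cohomology class of degree $-3$, and Euler's identity for homogeneous
polynomials produces the exponent. The classifying spaces of these Lie groups
are algebraic analogues of the $2$-types of $2$-complexes, a point of view close
to Clausen's. For $m=2$ the modules that occur are dual to those studied in the
classification of $4$-manifolds with finite fundamental group
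\cite{HK,Ba,Te}, and we make no claim of novelty for that case of the algebraic
estimate in Proposition \ref{lie}.

\section{Weil groups}\label{weil}
Our reference for Weil groups and class field theory is \cite{AT}. For a finite
Galois extension $L/K$ of number fields, $W_{L/K}$ is the extension of
$G_{L/K}$ by the id\`ele class group $C_L$ given by the fundamental class. For
$M\supset L$ there is a surjection $W_{M/K}\to W_{L/K}$ which restricts to the
norm map on $C_M$, and $W_K$ is the projective limit.

Let $S$ be a non-empty set of places of $K$. Let $K_S$ be the maximal extension
of $K$ unramified outside $S$ (real places outside $S$ are to stay real), and
$G_{K,S}$ its Galois group. For $L\subset K_S$ finite and Galois over $K$, let
$U_{L,S}$ be the product of the maximal compact subgroups of the $L_w^*$, over
the places $w$ not above $S$. This is a cohomologically trivial
$G_{L/K}$-module, because these places are unramified. It embeds in $C_L$,
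because $S$ is not empty. Put
\[ C_{L,S}=C_L/U_{L,S},\qquad W_{L/K,S}=W_{L/K}/U_{L,S},\qquad
W_{K,S}=\varprojlim_{L\subset K_S}W_{L/K,S}.\]
When $S$ is the set of all places, $W_{K,S}=W_K$.

A superscript $1$ will denote the kernel of the id\`ele norm; the groups so
obtained are compact and metrizable. The id\`eles which are equal to
$t^{1/[L:\Q]}$ at all archimedean places and to $1$ elsewhere ($t>0$) give
central sections of the id\`ele norm, compatible as $L$ varies. Hence
\[ W_{K,S}\simeq W^1_{K,S}\times\R .\]
The modules $C_L$, $C_{L,S}$ and $C^1_{L,S}$ have the same Tate cohomology for
every subgroup of $\Gamma=G_{L/K}$. Let $u\in H^2(\Gamma,C^1_{L,S})$ be the
class of $W^1_{L/K,S}$. By the theorem of Tate and Nakayama
\cite[Chapter IX, \S 8]{Se2},
\begin{equation}\label{TN}
\cup\, u:\hat H^i(\Gamma,Y)\xrightarrow{\ \sim\ }
\hat H^{i+2}(\Gamma,Y\otimes C^1_{L,S})
\end{equation}
for every $i\in\Z$ and every $\Gamma$-lattice $Y$. By a lattice we always mean
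a discrete module which is free of finite rank over $\Z$.

The kernel of the surjection $W^1_{K,S}\to G_{K,S}$ is the projective limit of
the groups $C^1_{L,S}$ under the norm maps. By the existence theorem, a
character of finite order of $C^1_{L,S}$ is trivial on the norms from some
finite extension of $L$ inside $K_S$. So the character group $A$ of the kernel
is torsion free. The kernel is therefore connected and abelian, and it is the
identity component of $W^1_{K,S}$.

For $K=\R$ or $\C$ we likewise have $W_K=W_K^1\times\R$, where $W_K^1$ is an
extension of $G_K$ by the unit circle. The analogue of (\ref{TN}) holds by local
class field theory.

\section{Moore cohomology groups}
We use the cohomology theory of \cite{Mo}, for second countable locally compact
groups acting on Polish modules. It has long exact sequences, and $H^2$
classifies topological extensions. There is a Hochschild-Serre spectral
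sequence, which has the usual $E_2$ term if the cohomology groups of the normal
subgroup are Hausdorff; in our applications they are, by \cite[Theorem D]{AM}.
We need three further facts.

\begin{description}
\item[M1] With coefficients in a finite dimensional real vector space $V$, the
theory agrees with continuous cohomology \cite[Theorem A]{AM}. Thus it vanishes
in positive degrees for compact groups. For the trivial action, $H^j(\R,V)$ is
$V$ if $j\leq 1$ and is zero otherwise.
\item[M2] For a Lie group $E$ and a discrete module $X$, there is a natural
isomorphism $H^n(E,X)\simeq H^n(BE,X)$, where $BE$ is the classifying space
(\cite[Theorem 4]{Wi}, \cite[Theorem E]{AM}).
\item[M3] Let a compact metrizable group $W$ be the projective limit of
quotients $Q_k$, and let $M$ be a discrete module or a compact torus on which
$W$ acts through $Q_1$. Then $H^n(W,M)=\varinjlim H^n(Q_k,M)$
\cite[Theorem B]{AM}.
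\end{description}

\begin{lemma}\label{shift}
Let a compact metrizable group $W$ act on $T$ through a finite quotient, and let
$X=X_*(T)$. For $n\geq 2$,
\[ H^n(W\times\R,T(\C))\simeq H^{n+1}(W\times\R,X)\simeq H^{n+1}(W,X).\]
\end{lemma}
\begin{proof}
Use the spectral sequence of the normal subgroup $\R$. By M1 it gives
$H^n(W\times\R,X\otimes\C)=0$ for $n\geq 2$. The first isomorphism then comes
from the sequence $0\to X\to X\otimes\C\to T(\C)\to 0$. By M2 we have
$H^j(\R,X)=0$ for $j>0$, and this gives the second.
\end{proof}

\begin{definition}
A compact metrizable group $W$ is {\em of Weil type} if its identity component
$W^0$ is abelian, and $H^2(W,X\otimes\R/\Z)=0$ for every $W/W^0$-lattice $X$.
\end{definition}

\begin{proposition}\label{degreetwo}
The groups $W^1_{K,S}$, $W^1_\R$ and $W^1_\C$ are of Weil type.
\end{proposition}

As explained in the introduction, this is essentially contained in \cite{Ra}
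and \cite{Cl}. The use of (\ref{TN}) in such questions goes back to Langlands
and Labesse \cite{Lab}.

\begin{proof}
We treat $W=W^1_{K,S}$; the same argument applies in the other two cases, with
$V=W$ and $C$ the unit circle. Put $D=X\otimes\R/\Z$. By M3, a class in
$H^2(W,D)$ comes from an extension $\tilde Q$ by $D$ of a Lie quotient $Q$ of
$W$. The inverse image of the torus $Q^0$ in $\tilde Q$ is compact, connected
and solvable, and so is abelian. For $L$ large, $W\to Q$ factors through
$V=W^1_{L/K,S}$, and $C=C^1_{L,S}$ maps into $Q^0$. Let $\tilde V$ be the
pull-back of $\tilde Q$ to $V$. It suffices to split $\tilde V\to V$.

The inverse image $\tilde C$ of $C$ in $\tilde V$ is abelian. With
$\Gamma=G_{L/K}$, we thus have an exact sequence of compact $\Gamma$-modules
\begin{equation}\label{DC}
0\to D\to\tilde C\to C\to 0,
\end{equation}
and $u$ is the image of the class $\tilde u\in H^2(\Gamma,\tilde C)$ of
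$\tilde V$. Let $Y=\Hom(X,\Z)$. The group $\Hom(C,D)$ of continuous
homomorphisms is the Pontryagin dual of $Y\otimes C$, and $D$ is the dual of
$Y$. By duality for Tate cohomology \cite[VI.7]{Br}, the map
\begin{equation}\label{dualTN}
\cup\, u:\hat H^i(\Gamma,\Hom(C,D))\to\hat H^{i+2}(\Gamma,D)
\end{equation}
is, up to sign, the transpose of (\ref{TN}) in degree $-i-3$. So it is
bijective.

As $Y$ is free, (\ref{DC}) is split by a continuous homomorphism
$s:C\to\tilde C$. The cocycle $\gamma\mapsto\gamma s-s$ defines a class
$b\in H^1(\Gamma,\Hom(C,D))$, and the connecting maps of (\ref{DC}) are given by
cup product with $\pm b$. Since $u$ lifts, $b\cup u=0$, and hence $b=0$. We may
therefore take $s$ to be equivariant. By (\ref{dualTN}) with $i=0$, we have
$\tilde u-s_*u=f_*u$ for some $f\in\Hom(C,D)^\Gamma$. Replacing $s$ by $s+f$ we
get $\tilde u=s_*u$. Then $s$ extends to a homomorphism $V\to\tilde V$ over
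$\Gamma$, which is continuous because $C$ is open. Its composite with
$\tilde V\to V$ is the identity on $C$ and on $\Gamma$, and so is an
automorphism of $V$. Hence the extension splits.
\end{proof}

\section{Proof of the Main theorem: compact Lie groups}
Let $E$ be a compact Lie group whose identity component $N$ is a torus. Put
$\Gamma=E/N$, $\Lambda=\pi_1(N)$, $A=\Hom(\Lambda,\Z)$ and $A_q=\Sym^qA$. The
extension $E$ has a class $\kappa\in H^2(\Gamma,N)=H^3(\Gamma,\Lambda)$.

\begin{definition}
We call $E$ {\em standard} if there is an exact sequence
\begin{equation}\label{syzygy}
0\to\Lambda\to F_2\to F_1\to F_0\to\Z\to 0,
\end{equation}
with each $F_j$ a free $\Z[\Gamma]$-module of finite rank, such that $\kappa$ is
the image of $1\in H^0(\Gamma,\Z)$ under the three connecting maps.
\end{definition}

\begin{proposition}\label{lie}
Let $E$ be standard, $X$ a $\Gamma$-lattice and $m\geq 1$. For $i\geq 1$ the
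group $H^i(\Gamma,A_m\otimes X)\{m\}$ is killed by $e(m)$. There are an
isomorphism
\[ H^{2m+1}(BE,X)\simeq H^1(\Gamma,A_m\otimes X)\{m\}\]
and an exact sequence
\begin{multline*}
0\to H^2(\Gamma,A_m\otimes X)\{m\}\to H^{2m+2}(BE,X)\\
\to(A_{m+1}\otimes X)^\Gamma\to H^3(\Gamma,A_m\otimes X)\{m\}\to 0,
\end{multline*}
both natural for continuous homomorphisms between standard groups.
\end{proposition}

\begin{proof}
Consider the Serre spectral sequence of $BN\to BE\to B\Gamma$. The cohomology of
$BN$ with coefficients in $X$ is $A_q\otimes X$ in degree $2q$, and is zero in
odd degrees. Thus $d_2=0$. Write
\[ \cE^{i,q}(X)=H^i(\Gamma,A_q\otimes X),\qquad
d=d_3:\cE^{i,q}(X)\to\cE^{i+3,q-1}(X),\]
and let $Z^{i,q}$ be the kernel of $d$ on $\cE^{i,q}(X)$. Cup product and
multiplication in $\Sym A$ give pairings
$\cE^{i,q}(X')\times\cE^{j,r}(X)\to\cE^{i+j,q+r}(X'\otimes X)$, for which
$d(y'y)=(dy')y+(-1)^iy'dy$. We use the same notation for products in Tate
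cohomology.

{\em Step 1: two invertible classes.} The group $H^3(\Gamma,\Lambda)$ is cyclic
of order $|\Gamma|$, generated by $\kappa$. The dual of (\ref{syzygy}) shows
that $\hat H^{-3}(\Gamma,A)$ is cyclic of the same order. Both sequences stay
exact on tensoring with a $\Gamma$-module $M$, and their three middle terms
become cohomologically trivial modules. So cup products with any generators of
these two cyclic groups give isomorphisms
\begin{equation}\label{invertible}
\hat H^i(\Gamma,M)\simeq\hat H^{i+3}(\Gamma,\Lambda\otimes M),\qquad
\hat H^i(\Gamma,M)\simeq\hat H^{i-3}(\Gamma,A\otimes M).
\end{equation}

Let $\xi\in\cE^{0,1}(\Lambda)=\End_\Gamma(\Lambda)$ be the identity, and put
$\alpha=d\xi\in H^3(\Gamma,\Lambda)$. The pull-back of the extension $E$ along
$E\to\Gamma$ splits, so $\kappa$ dies in $H^3(BE,\Lambda)$. Hence $\kappa=df$
for some $f\in\End_\Gamma(\Lambda)$. By naturality in the coefficients,
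$\kappa=d(f_*\xi)=f_*\alpha$. Therefore $\alpha$ is a generator. By
(\ref{invertible}) there is a class $x\in\hat H^{-3}(\Gamma,A)$ with
\[ \alpha x=-\xi\quad\text{in }\hat H^0(\Gamma,A\otimes\Lambda).\]
The class of $\xi$ has order $|\Gamma|$, since it acts as the identity on
$H^3(\Gamma,\Lambda)$. So $x$ is a generator too. As $x$ has odd degree and
$\Sym A$ is commutative,
\begin{equation}\label{square}
2x^2=0\quad\text{in }\hat H^{-6}(\Gamma,A_2).
\end{equation}

{\em Step 2: a homotopy.} Let $y\in\cE^{i,q}(X)$ with $i\geq 3$. Regard $xy$ as
an element of $\cE^{i-3,q+1}(X)$, choosing any lift from $\hat H^0$ to $H^0$ if
$i=3$. Applying $d$ to the identity $\alpha\cdot xy=-\xi y$ gives
\[ -\alpha\cdot d(xy)=-\alpha y-\xi\,dy=-\alpha\cdot(y-x\,dy).\]
Multiplication by $\alpha$ is injective in positive degrees, so
\begin{equation}\label{homotopy}
d(xy)+x\,dy=y\qquad(i\geq 3).
\end{equation}
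It follows that the $E_4$ term is zero in the columns $i\geq 3$, while it is
$Z^{i,q}$ in the columns $i\leq 2$. There is no room for further differentials.
We obtain $H^{2m+1}(BE,X)\simeq Z^{1,m}$ and an exact sequence
\[ 0\to Z^{2,m}\to H^{2m+2}(BE,X)\to\cE^{0,m+1}(X)\xrightarrow{\ d\ }
Z^{3,m}\to 0.\]
These are natural in $E$, since the spectral sequence is.

{\em Step 3: $e(m)Z^{i,m}=0$ for $i,m\geq 1$.} Let $y\in Z^{i,m}$. The map
\[ A_m\to A\otimes A_{m-1},\qquad
a_1\cdots a_m\mapsto\sum_j a_j\otimes\prod_{k\neq j}a_k,\]
followed by multiplication, is $m$ times the identity of $A_m$. So $my$ comes
from $H^i(\Gamma,A\otimes A_{m-1}\otimes X)$. By (\ref{invertible}) we can write
$my=xz$ with $z\in\cE^{i+3,m-1}(X)$. Since $d(xz)=0$, Equation (\ref{homotopy})
gives $z=x\,dz$. Thus
\[ my=x^2\,dz,\qquad dz\in Z^{i+6,m-2}.\]
By (\ref{square}), $2my=0$. If $m=1$ then $dz=0$, and so $y=0$. If $m\geq 3$ is
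odd, then by induction $dz$ is killed by the odd number $m-2$. Hence $my$ is
killed by both $2$ and $m-2$, and is zero.

{\em Step 4: $Z^{i,m}=\cE^{i,m}(X)\{m\}$ for $i,m\geq 1$.} Step 3 gives the
inclusion from left to right, and both sides are zero if $m=1$. For $m\geq 2$
the quotient $\cE^{i,m}(X)/Z^{i,m}$ embeds in $Z^{i+3,m-1}$. This group is
killed by $e(m-1)$, which is prime to $m$, and the other inclusion follows.
\end{proof}

\section{Proof of the Main theorem: passage to the limit}
In this section and the next, $W$ is a group of Weil type, $G=W/W^0$, $A$ is the
character group of $W^0$, and $A_m=\Sym^mA$. The groups $A_m$ are countable and
torsion free.

\begin{lemma}\label{approx}
Every continuous surjection $W\to Q$ onto a Lie group factors as
$W\to E\to Q$, with $E$ standard and $E/E^0\simeq Q/Q^0$.
\end{lemma}
\begin{proof}
The identity component of $Q$ is a torus. Let $\Gamma=Q/Q^0$ and
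$\Lambda_Q=\pi_1(Q^0)$. Choose a sequence (\ref{syzygy}) for $\Gamma$, and let
$\kappa\in H^3(\Gamma,\Lambda)$ be the image of $1$. Every element of
$H^3(\Gamma,\Lambda_Q)$, in particular the class of $Q$, has the form
$f_*\kappa$ with $f\in\Hom_\Gamma(\Lambda,\Lambda_Q)$. After adding the same
free module to $\Lambda$ and to $F_2$, we may assume that $f$ is onto. Let $E$
be the extension of $\Gamma$ by $\Lambda\otimes\R/\Z$ with class $\kappa$. Then
$f$ extends to a surjection $E\to Q$, whose kernel is the torus
$\ker(f)\otimes\R/\Z$. The fibre product $W\times_QE$ is an extension of $W$ by
this torus. It splits because $W$ is of Weil type, and a splitting gives the
map $W\to E$.
\end{proof}

The map $W\to E$ need not be onto, but its image is again a Lie quotient of
$W$. So we can construct inductively a tower of groups under $W$,
\[ Q_1\leftarrow E_1\leftarrow Q_2\leftarrow E_2\leftarrow\cdots,\]
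in which the $E_k$ are standard and the $Q_k$ are Lie quotients with
$W=\varprojlim Q_k$. Let $\Gamma_k$, $\Lambda_k$, $\kappa_k$ be the data attached
to $E_k$. Limits over the $Q_k$ and over the $E_k$ agree. Hence
\[ G=\varprojlim\Gamma_k,\qquad A=\varinjlim\Hom(\Lambda_k,\Z),\qquad
H^n(W,X)=\varinjlim H^n(BE_k,X)\]
for every $G$-lattice $X$; the last equality uses M2 and M3. Symmetric powers,
cohomology of profinite groups and the functor $M\mapsto M\{m\}$ commute with
these limits. We have proved:

\begin{proposition}\label{limit}
The conclusions of Proposition \ref{lie} hold for every group $W$ of Weil type,
with $G$ in place of $\Gamma$ and $H^n(W,X)$ in place of $H^n(BE,X)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{shift} with Propositions \ref{degreetwo} and \ref{limit}.
\end{proof}

The tower also gives the following information about $A$.

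\begin{lemma}\label{resolution}
There is an exact sequence of torsion free discrete $G$-modules
\[ 0\to\Z\to I^0\to I^1\to I^2\to A\to 0\]
such that $H^i(U,I^j\otimes M)=0$ for all $i\geq 1$, all closed subgroups $U$ of
$G$ and all discrete $U$-modules $M$. In particular
$H^i(U,A\otimes M)\simeq H^{i+3}(U,M)$ for $i\geq 1$, naturally in $M$.
\end{lemma}
\begin{proof}
Let $F_{k,\bullet}$ be the free modules in the sequence (\ref{syzygy}) for
$E_k$. The homomorphism $E_{k+1}\to E_k$ induces
$\lambda:\Lambda_{k+1}\to\Lambda_k$, and $\lambda_*\kappa_{k+1}$ is the
inflation of $\kappa_k$. Lift the identity of $\Z$ to a
$\Gamma_{k+1}$-equivariant chain map $F_{k+1,\bullet}\to F_{k,\bullet}$. It
induces a map $\lambda':\Lambda_{k+1}\to\Lambda_k$ with the same property. So
$(\lambda-\lambda')_*\kappa_{k+1}=0$, which means that $\lambda-\lambda'$
extends to an equivariant map $F_{k+1,2}\to\Lambda_k$. Adding this extension to
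the chain map in degree $2$, we arrange that $\lambda'=\lambda$.

Now dualize, and put $I^j=\varinjlim_k\Hom(F_{k,j},\Z)$. Let $U_k$ be the image
of $U$ in $\Gamma_k$, and $M_k$ the submodule of $M$ fixed by the kernel of
$U\to U_k$. Then $H^i(U,I^j\otimes M)$ is the limit of the groups
$H^i(U_k,\Hom(F_{k,j},\Z)\otimes M_k)$, which are zero. The last assertion
follows because a bounded exact sequence of torsion free groups stays exact on
tensoring with $M$.
\end{proof}

\section{Proof of the vanishing criterion}
Fix a prime $p$ and a Sylow pro-$p$ subgroup $P$ of $G$. A bar will denote
reduction modulo $p$, and $C(\,\cdot\,,V)$ denotes locally constant functions
with values in $V$. Call a discrete $\F_p[P]$-module {\em cofree} if it has the
form $C(P,V)$ for a vector space $V$. Cofree modules are acyclic for every closed
subgroup of $P$, and remain cofree on tensoring with a discrete module.

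Conversely, a discrete $\F_p[P]$-module $M$ with $H^1(P,M)=0$ is cofree. Indeed,
a linear retraction $M\to M^P$ gives a map $M\to C(P,M^P)$ which is bijective on
invariants. Its kernel has no invariants, and so is zero. The same is then true
of its cokernel, because $H^1(P,M)=0$.

\begin{lemma}\label{sym}
Suppose that $P$ is torsion free. If $M$ is cofree and $j\geq 1$, then
$\Sym^jM$ is cofree.
\end{lemma}
\begin{proof}
Write $M=C(P,V)$. Then $M'=\Sym^jM$ is the space of coinvariants of the
symmetric group $\mathfrak S_j$ in $C(P^j,\F_p)\otimes V^{\otimes j}$. So it is
a $P$-equivariant module over the ring $C(P^j/\mathfrak S_j,\F_p)$. The
stabilizer in $P$ of a point of $P^j/\mathfrak S_j$ is finite, hence trivial. A
free action of a profinite group on a profinite space has a continuous section
\cite[Section 5.6]{RZ}, so there is a continuous equivariant map
$P^j/\mathfrak S_j\to P$. This makes $M'$ an equivariant module over
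$C(P,\F_p)$. The unit and the multiplication exhibit $M'$ as a direct summand of
$C(P,\F_p)\otimes M'$, and hence $H^1(P,M')=0$.
\end{proof}

\begin{proposition}\label{equivalence}
Let $p$ divide $m$. The following are equivalent:
\begin{itemize}
\item[(a)] $H^1(G,A_m\otimes X)\{p\}=0$ for all $G$-lattices $X$;
\item[(b)] $H^i(G,A_m\otimes X)\{p\}=0$ for all $G$-lattices $X$ and all
$i\geq 1$;
\item[(c)] $H^1(P,\bar A_m)=0$;
\item[(d)] $\cd_pG\leq c_p(m)$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (a). By Shapiro's lemma it holds for every open subgroup $U$ of $G$.
Apply it to $\Z$, and to $C(U,\Z)/\Z$, which is a union of lattices. We find
that the torsion groups $H^1(U,A_m)$ and $H^2(U,A_m)$ have no $p$-torsion. Hence
$H^1(U,\bar A_m)=0$, and (c) follows on letting $U$ shrink to $P$.

Assume (c). Then $\bar A_m\otimes X$ is cofree, so it is acyclic for $P$ and
hence for $G$. Thus $H^i(G,A_m\otimes X)$ is $p$-divisible for $i\geq 1$. Its
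$p$-primary part has finite exponent by Proposition \ref{limit}, so (b) holds.
Clearly (b) implies (a). It remains to compare (c) with (d). By Lemma
\ref{resolution} we have an exact sequence
\begin{equation}\label{modp}
0\to\F_p\to\bar I^0\to\bar I^1\to\bar I^2\to\bar A\to 0
\end{equation}
in which the $\bar I^j$ are cofree.

{\em Case 1: $P$ has a subgroup $H$ of order $p$.} Then (d) fails. Over the ring
$\F_p[H]=\F_p[\tau]/(\tau^p)$ every module is a direct sum of cyclic modules,
with well defined multiplicities, and the acyclic, the free and the injective
modules coincide. Compare (\ref{modp}) with the periodic resolution of $\F_p$.
Schanuel's lemma shows that $\bar A$ is the direct sum of
$J=\F_p[\tau]/(\tau^{p-1})$ and a free module. So $\Sym^mJ$ is a direct summand
of $\bar A_m$. Its dimension is $\binom{m+p-2}{p-2}\equiv 1\pmod p$, so it is not
free. Hence $\bar A_m$ is not acyclic for $H$, and (c) fails too.

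{\em Case 2: $P$ is torsion free.} Let $\cK$ be the simplicial module which
corresponds, under the Dold-Kan equivalence, to the complex
$\F_p\to\bar I^0\to\bar I^1\to\bar I^2$ placed in degrees $3,2,1,0$. Let $\cK'$
correspond to the quotient complex $\F_p$, placed in degree $3$. As a simplicial
vector space $\cK$ is homotopy equivalent to the constant one $\bar A$. So the
normalized complex of $\Sym^m\cK$ is a resolution of $\bar A_m$. It vanishes in
degrees above $3m$ \cite[4.23]{DP}.

Each $\cK_n$ is the direct sum of $\cK'_n$ and a cofree module. By Lemma
\ref{sym}, the kernel of the surjection $\Sym^m\cK_n\to\Sym^m\cK'_n$ is cofree.
The terms of a normalized complex are natural direct summands of the
unnormalized ones. So the kernel of the map of normalized complexes is a bounded
chain complex of acyclic modules, and it has no hypercohomology in positive
degrees. Since $P$ acts trivially on $\cK'$, we obtain
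\begin{equation}\label{hyper}
H^1(P,\bar A_m)\simeq\bigoplus_j H^{j+1}(P,\F_p)\otimes\pi_j(\Sym^m\cK').
\end{equation}

The space $\pi_j(\Sym^m\cK')$ is the part of weight $m$ of
$H_j(K(\Z,3),\F_p)$, which was computed by Cartan \cite{Ca} (see \cite{Mi,To}
for the grading by weight). For every $p$, including $p=2$, the result is
\[ \sum_{m,j}\dim\pi_j(\Sym^m\cK')\,s^mt^j=
\prod_{i\geq 0}\bigl(1+s^{p^i}t^{2p^i+1}\bigr)
\prod_{i\geq 1}\bigl(1-s^{p^i}t^{2p^i+2}\bigr)^{-1}.\]
In the expansion of the right side, consider the terms which use $b_i$ factors of
weight $p^i$, where $\sum b_ip^i=m$. Here $b_0=0$, since $b_0\leq 1$ and $p\mid m$.
The least exponent of $t$ among them is $2m+\sum_{b_i\neq 0}(2b_i-1)$. If some
$b_i\geq p$, then replacing $(b_i,b_{i+1})$ by $(b_i-p,b_{i+1}+1)$ lowers this
number by at least $2p-3$. So the least $j$ with $\pi_j(\Sym^m\cK')\neq 0$ is
$c_p(m)$. Finally, $H^{j+1}(P,\F_p)=0$ if and only if $\cd P\leq j$, and
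$\cd P=\cd_pG$. Thus (\ref{hyper}) shows that (c) and (d) are equivalent.
\end{proof}

Part (1) of Theorem \ref{criterion} follows from Theorem \ref{main} and the
equivalence of (a) and (d).

\begin{remark}\label{cyclic}
Let $K=\Q(\sqrt{-23})$, $\Q(\sqrt{-47})$ or $\Q(\sqrt{-71})$, and let $S$
consist of the archimedean place. By \cite{Ya}, $K_S$ is the Hilbert class field,
so $G_{K,S}$ is cyclic of order $p=3$, $5$ or $7$ respectively. Hence
$H^{2p}(W_{K,S},T(\C))\neq 0$ for some $T$. So the exponent $e(p)=p$ is attained,
and the hypothesis on the places dividing $m$ in Theorem \ref{criterion}(2)
cannot be omitted.
\end{remark}

\begin{remark}\label{quaternion}
Let $K=\Q(\sqrt{-30})$, with $S$ as in the previous remark. By \cite{Ya},
$G=G_{K,S}$ is the quaternion group of order $8$. We show that
$H^4(W_{K,S},T(\C))$ has an element of order $4$ for some $T$.

For a lattice $M$ let $o(M)$ be the order of the identity in
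$\hat H^0(G,\End M)$. It can be computed after tensoring with $\Z_2$, and it does
not change on passing to a syzygy. Let $I$ be the augmentation ideal. For
$X=\Hom(A_2,\Z)\otimes I$, Theorem \ref{main} gives
$H^4(W_{K,S},T(\C))\simeq\hat H^0(G,\End A_2)$. So we need $4\mid o(A_2)$.

Here $W^1_{K,S}$ is a Lie group, so it is a retract of a standard group by Lemma
\ref{approx}. As $G$ has a free resolution of period $4$, it follows that
$A\otimes\Z_2$ is a direct summand of the sum of the indecomposable module
$I\otimes\Z_2$ and a free module. It is not free, since
$H^1(G,A)\simeq H^4(G,\Z)\neq 0$. By the Krull-Schmidt theorem it has
$I\otimes\Z_2$ as a summand, and it suffices to show that $4\mid o(\Sym^2I)$.

The map $\Sym^2\Z[G]\to\Z[G]$, $g\cdot h\mapsto g+h$, has kernel $\Sym^2I$, and
its image consists of the elements of even augmentation. Let $t$ be the
involution in $G$. The span of the monomials $g\cdot tg$ maps isomorphically onto
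$(1+t)\Z[G]$, and the other monomials are permuted freely. So $\Sym^2I$ is a
syzygy of the lattice $D$ of quaternions $a+bi+cj+dk$ with integer coordinates of
even sum. Right multiplication by $\omega=(1+i+j+k)/2$ is a $G$-endomorphism of
$D$ of trace $2$. If $2=\sum_ggfg^{-1}$ with $f\in\End D$, then
$4=\tr(2\omega)=8\tr(f\omega)$, which is impossible. Hence $4$ divides
$o(D)=o(\Sym^2I)$.
\end{remark}

\section{The archimedean places}
We return to $W=W^1_{K,S}$ and $G=G_{K,S}$, and evaluate the terms in Theorem
\ref{main}.

\subsection{The torsion terms}
We need two results of Poitou and Tate \cite[(8.3.18), (8.6.10)]{NSW}. Suppose
that $S$ contains the archimedean places and the places above $p$. Then
$\cd_pG\leq 2$ if $p$ is odd or $K$ is totally imaginary. Also, for a $p$-primary
torsion module $M$ and $i\geq 3$, restriction is an isomorphism
\begin{equation}\label{PT}
H^i(G,M)\to\bigoplus_{v\ \mathrm{real}}H^i(G_v,M).
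\end{equation}

\begin{proposition}\label{real}
Suppose that $S$ contains the archimedean places and the places dividing $m$.
Let $X$ be a $G$-lattice and $i\geq 1$. Then $H^i(G,A_m\otimes X)\{m\}$ is zero if
$m$ is odd, and is isomorphic to
$\bigoplus_{v\ \mathrm{real}}H^i(G_v,X)^{(\N)}$ if $m$ is even.
\end{proposition}

\begin{proof}
By Proposition \ref{equivalence}, a prime $p$ dividing $m$ contributes nothing
unless $p=2$ and $K$ has a real place. So assume that $m$ is even and that $K$
has a real place. We have to compute $H^i(G,M)$ for
$M=A_m\otimes X\otimes\Z_{(2)}$.

We first show that (\ref{PT}) is bijective for this $M$ and all $i\geq 1$. For
$i\geq 4$ this follows from the torsion case, applied to $M\otimes\Q/\Z$. Let $U$
be the subgroup of $G$ fixing $K'=K(\sqrt{-1})$. Its inverse image in $W$ is
$W^1_{K',S}$, which is of Weil type and has the same identity component. By
Proposition \ref{equivalence}, $M$ is acyclic for $U$, so that
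$H^i(G,M)=H^i(G/U,M^U)$. Each $G_v$ maps isomorphically onto $G/U$. Hence cup
product with the generator of $H^2(G/U,\Z)$ is an isomorphism from degree $i$ to
degree $i+2$ on both sides of (\ref{PT}), for $i\geq 1$. It commutes with
restriction, and the assertion follows.

Now fix a real place $v$, and write $G_v=\{1,c\}$. By Lemma \ref{resolution}, the
map $H^1(G_v,A)\to H^1(G_v,\bar A)$ is the map
$H^4(G_v,\Z)\to H^4(G_v,\F_2)$, an isomorphism of groups of order $2$. Represent
the non-zero class by $a\in A$ with $ca=-a$. Choose elements $b_j\in A$ such that
the $(1+c)\bar b_j$ form a basis of $(1+c)\bar A$. Then $\bar a$, the $\bar b_j$
and the $c\bar b_j$ form a basis of $\bar A$.

This basis is countably infinite. Indeed, a Sylow $2$-subgroup $P$ of $U$ is
infinite, since $K_S$ contains all roots of unity of $2$-power order. Also
$H^1(P,\bar A)=H^4(P,\F_2)=0$, so $\bar A$ is a non-zero cofree $P$-module.

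Let $A'$ be the free abelian group on symbols $a$, $b_j$, $cb_j$, with the evident
action of $G_v$. The map $\Sym^mA'\otimes X\to A_m\otimes X$ is a map of torsion
free modules which is bijective modulo $2$. So it is bijective after tensoring
with $\Q_2/\Z_2$, and induces an isomorphism on the Tate cohomology of $G_v$. The
element $c$ permutes the monomials in $\Sym^mA'$ up to sign, and pairs of distinct
monomials span free modules. The remaining monomials are those of the form
$a^k\prod_j(b_j\cdot cb_j)^{k_j}$. Here $k\equiv m\equiv 0\pmod 2$, so they are
fixed by $c$, and there are infinitely many of them. Hence
$H^i(G_v,M)\simeq H^i(G_v,X)^{(\N)}$.
\end{proof}

We have $H^n(G_v,T(\C))\simeq H^{n+1}(G_v,X)$ for $n\geq 1$, and these groups have
period $2$. So part (2) of Theorem \ref{criterion} follows from Theorem
\ref{main} and the case $i=1$ of the proposition.

\subsection{The torsion free term}
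\begin{lemma}\label{free}
Let $S$ be the set of all places, $X\neq 0$ a lattice and $q\geq 2$. Let $H$ be a
subgroup of $(A_q\otimes X)^{G}$ such that the quotient has finite exponent. Then
$H\simeq(\Q\oplus\Z)^{(\N)}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the profinite set of embeddings $\bar K\to\C$, and $Y$ its quotient
by complex conjugation, the set of archimedean places of $\bar K$. For totally
imaginary $L$, the identity component of $C_L^1$ contains the product of the unit
circles at the archimedean places, and the quotient has character group
$\Hom({\mathcal O}_L^*,\Q)$ \cite[Chapter IX]{AT}. In the limit we obtain an exact
sequence
\[ 0\to A_{\mathrm{div}}\to A\to B\to 0.\]
Here $B\subset C(\Sigma,\Z)$ consists of the functions which are odd under complex
conjugation; it is a countable free abelian group. The group $A_{\mathrm{div}}$ is
a $\Q$-vector space, and $A_{\mathrm{div}}\otimes\R\simeq C(Y,\R)/\R$ by
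Dirichlet's unit theorem.

The kernel $V$ of $A_q\otimes X\to\Sym^qB\otimes X$ is a $\Q$-vector space which
has $\Sym^{q-1}B\otimes A_{\mathrm{div}}\otimes X$ as a quotient. As $V^G$ is
divisible, it is contained in $H$ and is a direct summand. Since $H^1(G,V)=0$, the
group $H/V^G$ is a subgroup of the free abelian group $(\Sym^qB\otimes X)^G$ with
torsion quotient. It remains to show that $V^G$ and $(\Sym^qB\otimes X)^G$ have
infinite rank.

The space $\Sym^jB\otimes\Q$ consists of the symmetric locally constant functions
on $\Sigma^j$ which are odd in each variable. These are the sections of a
$G$-equivariant sheaf on $Y^j/\mathfrak S_j$ with one-dimensional stalks $\ell_z$.
Sections over a closed subset of a profinite set extend, and taking invariants is
exact on discrete $\Q[G]$-modules. So for such a module $M$, and points
$z_1,\dots,z_r$ in distinct orbits, evaluation is a surjection
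\begin{equation}\label{evaluate}
(\Sym^jB\otimes M)^G\to\bigoplus_{k=1}^r(\ell_{z_k}\otimes M)^{G_{z_k}}.
\end{equation}

A non-trivial element of $G$ fixes at most one point of $Y$, because a real closed
field of algebraic numbers has only one real place. Fix $w\in Y$. It follows that
each character of the stabilizer $G_w$ occurs infinitely often in
$A_{\mathrm{div}}$. Apply (\ref{evaluate}) with $j=q-1$,
$M=A_{\mathrm{div}}\otimes X$ and the single point $(w,\dots,w)$. This shows that
$V^G$ has infinite dimension.

Let $\chi$ be the $2$-adic cyclotomic character, and choose $g\in G$ with
$\chi(g)$ of infinite order. For $k\geq 1$ let $z_k\in Y^q/\mathfrak S_q$ be the
class of $(w,\dots,w,g^kw)$. The function $hw\mapsto\chi(h)^2$ is well defined on
the orbit of $w$. The ratio of its values at the two places occurring in $z_k$ is
$\chi(g)^{\pm 2k}$, and such ratios are invariant under $G$. So the $z_k$ lie in
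distinct orbits, and no element of $G$ interchanges $w$ and $g^kw$. Thus each $z_k$
has trivial stabilizer. Now (\ref{evaluate}), with $j=q$ and $M=X\otimes\Q$, shows
that $(\Sym^qB\otimes X)^G$ has infinite rank.
\end{proof}

\subsection{Proof of Theorem \ref{table}}
For non-archimedean local fields and function fields, the cohomology vanishes in
all degrees $n\geq 2$ by \cite[Section 4]{Ra}. For $K=\R$ or $\C$, Lemma
\ref{shift} and Propositions \ref{degreetwo} and \ref{limit} give
$H^{2m}(W_K,T(\C))\simeq H^1(G_K,A_m\otimes X)\{m\}$. This is zero for odd $m$,
since $G_K$ has order at most $2$.

Let $K$ be a number field. The even degrees are covered by Theorem
\ref{criterion}(2). Let $n=2m+1$ with $m\geq 1$. By Theorem \ref{main} and
Proposition \ref{real}, the torsion subgroup of $H^n(W_K,T(\C))$ is zero for $m$
odd and is $(R^n)^{(\N)}$ for $m$ even. Having finite exponent, it is a direct
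summand. The quotient is a subgroup of $(A_{m+1}\otimes X)^{G_K}$ to which Lemma
\ref{free} applies. \qed

\section{Cohomology of Weil-Deligne groups}
The vanishing theorem carries over to $W'_K=W_K\times SU_2$, acting on $T$ through
$W_K$. The case $n=2$ is in \cite{Ra}.

\begin{theorem}
For every local or global field $K$ and every $T$,
\[ H^n(W'_K,T(\C))=0\qquad\text{whenever }n\equiv 2\pmod 4.\]
\end{theorem}
\begin{proof}
For $j\geq 1$, M1 and M2 give $H^j(SU_2,T(\C))\simeq H^{j+1}(BSU_2,X)$. This is $X$
if $j\equiv 3\pmod 4$, and is zero otherwise. In the spectral sequence of the
normal subgroup $SU_2$, the terms of total degree $n$ are therefore
$H^n(W_K,T(\C))$ and groups $H^i(W_K,X)$ with $i\equiv 3\pmod 4$. The latter are
isomorphic to $H^{i-1}(W_K,T(\C))$, by Lemma \ref{shift} or by
\cite[Section 4]{Ra} according to the type of $K$. All these terms vanish by
Theorem \ref{table}.
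\end{proof}

\section{Application to lifting}
We close by recording the form that Labesse's lifting theorem
\cite[Theorem 7.1]{Lab} takes when the ramification is restricted. It uses only
the case $m=1$ of Theorem \ref{main}, and the deduction is that of \cite{Ra}.

\begin{corollary}
Let $S$ be a non-empty set of places of a number field $K$. Let
$1\to T\to\tilde H\to H\to 1$ be a central extension of complex algebraic groups,
with $T$ a torus, on which $G_{K,S}$ acts algebraically through a finite quotient.
Then every continuous $1$-cocycle $W_{K,S}\to H(\C)$ lifts to a continuous
$1$-cocycle $W_{K,S}\to\tilde H(\C)$.
\end{corollary}
\begin{proof}
The cocycle is a section of $H(\C)\rtimes W_{K,S}\to W_{K,S}$. The inverse image of
this section in $\tilde H(\C)\rtimes W_{K,S}$ is an extension of $W_{K,S}$ by
$T(\C)$. It splits, and a splitting is the required lift.
\end{proof}

\end{document}
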